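\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{thmannounce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
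\newcommand{\bW}{\mathbf{W}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The class number formula for orders]{The class number formula for non-commutative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analytic class number formula for an arbitrary order in a
semisimple $\Q$-algebra. This determines the Haar volume of the norm one part
of the group in which equivariant Tamagawa numbers live, and the order of the
torsion in the relative $K$-group. The new term in the formula is a tangent
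group of $K_{1}$. It is a quotient of the zeroth Hochschild homology, and we
show that Hochschild homology itself gives a wrong answer.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the group which receives the equivariant Tamagawa
numbers of Burns and Flach \cite{BF}. Fix an order $\A$ in a finite-dimensional
semisimple $\Q$-algebra $A$. The equivariant Tamagawa number conjecture (ETNC)
predicts the vanishing of certain elements
\[
T\Omega\in\Cl(\A,\R)\subseteq K_{0}(\A,\R).
\]
Braunling regards these elements as equivariant Haar volumes. To this end he
describes $K_{0}(\A,\R)$ by the $K$-theory of locally compact modules, for
regular orders in \cite{Br1} and for Gorenstein orders in \cite{Br3}; see also
\cite{BHR}.

The group $\Cl(\A,\R)$ is itself locally compact, so it has a Tamagawa number
problem of its own. For the ring of integers of a number field, the solution is
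the class number formula of Dirichlet and Dedekind. Jordan and Poonen \cite{JP}
extended that formula to all commutative orders. We extend it to all orders,
with no regularity or Gorenstein hypothesis.

On the analytic side we use the Hasse zeta function (cf.\ \cite{Fu})
\[
\zeta_{\A}(s):=\prod_{S}\bigl(1-|\End_{\A}(S)|^{-s}\bigr)^{-1},
\]
where $S$ runs through the isomorphism classes of simple $\A$-modules. Up to
finitely many Euler factors it is the Dedekind zeta function of the centre $F$
of $A$. Write $\zeta_{\A}^{\ast}(1)$ for its leading coefficient at $s=1$.

The algebraic side needs two less familiar groups. The first is the
\emph{tangent group}
\[
T(\A):=\A\,/\,\{a\mid 1+at^{n}\text{ is trivial in }
K_{1}(\A[t]/(t^{n+1}))\text{ for some }n\geq1\}.
\]
It is a quotient of $HH_{0}(\A)=\A/[\A,\A]$ by a finite subgroup. The two agree
if $\A$ is commutative or if $HH_{0}(\A)$ is torsion-free. The second is the
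finite group of locally trivial classes
\[
\Sha(\A):=\ker\Bigl(K_{1}(\A)\longrightarrow\prod_{p,m}
K_{1}\bigl(\A\otimes W_{m}(\overline{\F}_{p})\bigr)\Bigr),
\]
where $W_{m}$ denotes Witt vectors of length $m$.

\begin{thmannounce}\label{annA}
For every order $\A$ in a finite-dimensional semisimple $\Q$-algebra,
\[
\zeta_{\A}^{\ast}(1)=2^{r_{1}}(2\pi)^{r_{2}}\cdot
\frac{|\Cl(\A)|\cdot|\Sha(\A)|\cdot\Reg(\A)}{|K_{1}(\A)_{\tors}|}\cdot
\frac{|T(\A)_{\tors}|}{\sqrt{|d(\A)|}}.
\]
Here
\begin{enumerate}
\item $r_{1}$ counts the real places of $F$ at which $A$ splits, and $r_{2}$
the complex places of $F$,
\item $\Cl(\A)$ is the locally free class group and $\Reg(\A)$ is the regulator
of the group of units $\Nrd K_{1}(\A)\subset F^{\times}$, and
\item $d(\A)$ is the discriminant of the lattice of reduced traces
$\trd(\A)\subset F$.
\end{enumerate}
\end{thmannounce}

This is Theorem \ref{thm_CNF}, and Theorem \ref{thm_Volume} restates it as a
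formula for a Haar volume. The formula becomes false if $T(\A)$ is replaced by
$HH_{0}(\A)$, see Example \ref{ex_D4}.

Once the ETNC is known over a maximal order containing $\A$, the element
$T\Omega$ lies in the finite group $K_{0}(\A,\Q)_{\tors}$. Thus this group
measures the congruences between $L$-values which the conjecture predicts in
addition. We determine its order. Let $\cO$ be the maximal order of $F$.

\begin{thmannounce}\label{annB}
For every order $\A$ as above,
\[
|K_{0}(\A,\Q)_{\tors}|=[\cO:\trd(\A)]\cdot\frac{\zeta_{\A}}{\zeta_{F}}(1)\cdot
\frac{[SK_{1}(\A):\Sha(\A)]}{|T(\A)_{\tors}|}.
\]
\end{thmannounce}

See Theorem \ref{thm_Torsion}. Both results rest on a statement about finite
rings. A finite ring $R$ has $|R|/\zeta_{R}(1)$ units, and in the commutative
case this elementary count is all one needs. In general one has to count in
$K_{1}(R)$.

\begin{thmannounce}\label{annC}
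Let $R$ be any finite ring of $p$-power order. Then the image of the map
$K_{1}(R)\rightarrow K_{1}(R\otimes W(\overline{\F}_{p}))$ has exactly
$|T(R)|/\zeta_{R}(1)$ elements.
\end{thmannounce}

This is Theorem \ref{thm_Finite}, the heart of the paper. We regard the
elementary matrices over $R\otimes W(\overline{\F}_{p})$ as an algebraic group
and find its dimension by degenerating it to a cone, using the scaling by
Teichm\"{u}ller representatives. The cone turns out to consist of the matrices
whose trace vanishes in the tangent group.

Beyond commutative and hereditary orders, the earlier work we know of concerns
group rings. There one has the integral logarithm of Oliver and Taylor
\cite{Ol}, \cite{Ta}, and algorithms due to Bley and Wilson \cite{BW}. The group
ring case of our theorems can also be extracted from Oliver's results, and we do
not claim it as new. Closest to Theorem \ref{annC} is the work of
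Garc\'{\i}a-Rodr\'{\i}guez, Jaikin-Zapirain and Jezernik \cite{GJJ}, who deduce
it from the integral logarithm when $R=\F_{q}[G]$ and $G$ is a $p$-group. They
also pass to algebraic groups over $\overline{\F}_{p}$, and we have taken this
viewpoint from them. The integral logarithm is built from the map
$g\mapsto g^{p}$ on the group basis, which has no counterpart in a general
order. Our passage from local indices to the global formula follows the pattern
of \cite{JP}.

We stress that these are results about the group in which the ETNC takes place.
We prove no new case of the conjecture $T\Omega=0$ itself.

\section{Conventions}

Rings are associative with unit. Unadorned tensor products are over $\Z$. We
write $[R,R]$ for the additive subgroup generated by all $xy-yx$, and $E_{d}(R)$
for the group generated by the elementary $d\times d$ matrices. For a finite
ring $R$ we define $\zeta_{R}$ by the same product as $\zeta_{\A}$. We
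abbreviate
\[
R[t]_{n}:=R[t]/(t^{n+1}).
\]
We use the following standard facts, see \cite[Chapter V]{Ba} and \cite{Va}.

\begin{enumerate}
\item[(K1)] If $1+xy$ is a unit, then so is $1+yx$, and both have the same
class in $K_{1}$.
\item[(K2)] A surjection of rings induces a surjection on $E_{d}$.
\item[(K3)] If $R$ is semilocal, then $R^{\times}\rightarrow K_{1}(R)$ is onto
and $GL_{3}(R)\rightarrow K_{1}(R)$ has kernel $E_{3}(R)$.
\item[(K4)] A matrix congruent to $1$ modulo a nilpotent ideal $I$ has the same
class in $K_{1}$ as some element of $1+I$.
\end{enumerate}

Algebraic groups are reduced and affine. We use Lang's theorem \cite[\S 16]{Bo}
in this form: the quotient map by a connected closed normal subgroup over
$\F_{p}$ is onto on $\F_{p}$-points. A connected unipotent group of dimension
$d$ over $\F_{p}$ has $p^{d}$ rational points.

\section{The tangent group of $K_{1}$}

\begin{definition}
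Let $R$ be a ring. For $n\geq1$ let $N_{n}(R)$ be the kernel of the homomorphism
\[
(R,+)\longrightarrow K_{1}(R[t]_{n}),\qquad a\longmapsto1+at^{n}.
\]
Put $N(R):=\bigcup_{n}N_{n}(R)$. The \emph{tangent group} of $R$ is
$T(R):=R/N(R)$.
\end{definition}

The next lemma shows that $N(R)$ is a subgroup. Clearly $T$ is a functor which
commutes with finite products.

\begin{lemma}\label{lem_Basic}
Let $R$ be a ring and $n,n^{\prime}\geq1$.
\begin{enumerate}
\item We have $[R,R]\subseteq N_{n}(R)\subseteq N_{nn^{\prime}}(R)$.
\item If $c\in R$ is central, then $c^{n}N_{n}(R)\subseteq N_{n}(R)$.
\item For $x\in M_{d}(R)$, the matrix $1+xt^{n}$ has the same class in
$K_{1}(R[t]_{n})$ as $1+\tr(x)t^{n}$.
\item If $f:R\rightarrow M_{d}(R^{\prime})$ is a ring homomorphism, then
$\tr f(N_{n}(R))\subseteq N_{n}(R^{\prime})$.
\item If $R$ is commutative, then $N(R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
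For (1) use (K1) and the substitution $t\mapsto t^{n^{\prime}}$. For (2)
substitute $t\mapsto ct$. Both classes in (3) are additive in $x$, and they
agree if $x$ has only one non-zero entry. Claim (4) follows from (3) and the
map $K_{1}(R[t]_{n})\rightarrow K_{1}(R^{\prime}[t]_{n})$ induced by $f$. For (5)
take determinants.
\end{proof}

\begin{corollary}\label{cor_TofOrder}
Let $\A\subset A$ be an order. The reduced trace factors as
\[
HH_{0}(\A)\twoheadrightarrow T(\A)\twoheadrightarrow\trd(\A),
\]
and both maps have finite kernel. In particular, both are isomorphisms if
$HH_{0}(\A)$ is torsion-free.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem_Basic} (4) and (5) to the irreducible complex
representations of $A$. This shows $\trd N(\A)=0$. The kernels are finite
because $\trd:A/[A,A]\rightarrow F$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop_ModM}
Let $\A$ be an order and let $e\geq1$ be an integer annihilating
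$HH_{0}(\A)_{\tors}$. If $M\geq1$ is divisible by $e^{2}$, then
$T(\A)/M\rightarrow T(\A/M)$ is an isomorphism. In particular,
$T(\A/p^{m})=T(\A)/p^{m}$ for every prime $p$ and all large $m$.
\end{proposition}

\begin{proof}
The map is onto. Suppose $a\in\A$ maps into $N_{n}(\A/M)$. We have to show that
$a\in N(\A)+M\A$.

(Step 1) By (K2) there is a matrix $g\equiv1\pmod M$ over $\A[t]_{n}$ with the
same class as $1+at^{n}$. The class of $g(0)$ is trivial, so we may replace $g$
by $g(0)^{-1}g$. Now $g\equiv1$ modulo the nilpotent ideal generated by $Mt$. By
(K4) the class of $1+at^{n}$ has a representative
\begin{equation}\label{eq_u}
u\in1+Mt^{j}\A[t]_{n}
\end{equation}
with $j=1$.

(Step 2) Suppose we have such a representative with $j<n$, say
$u=1+Mbt^{j}+\cdots$. We show that $j$ can be raised by one. The class of $u$
becomes trivial in $K_{1}(\A[t]_{j})$, so $Mb\in N_{j}(\A)$. By Corollary
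\ref{cor_TofOrder}, $b$ is torsion in $HH_{0}(\A)$. Hence
$eb=\sum_{i}(x_{i}y_{i}-y_{i}x_{i})$ for some $x_{i},y_{i}\in\A$. Put
$M^{\prime}:=M/e$ and
\[
v:=\prod_{i}(1+M^{\prime}x_{i}y_{i}t^{j})(1+M^{\prime}y_{i}x_{i}t^{j})^{-1}.
\]
The class of $v$ is trivial by (K1), and $v\equiv1+Mbt^{j}$ modulo
$M^{\prime2}t^{2j}$. Since $e^{2}$ divides $M$, the integer $M^{\prime2}$ is
divisible by $M$. Thus $uv^{-1}\in1+Mt^{j+1}\A[t]_{n}$.

(Step 3) We end up with Equation \ref{eq_u} for $j=n$, that is, $u=1+Mbt^{n}$.
Then $a-Mb\in N_{n}(\A)$. For the last claim, let $M$ be $p^{m}$ times the
prime-to-$p$ part of $e^{2}$ and take $p$-primary parts.
\end{proof}

The group $N(R)$ can be bigger than $[R,R]$. This is the phenomenon behind
Hesselholt's observation that the Verschiebung on non-commutative Witt vectors
need not be injective \cite{He}, see also \cite{DKNP}. Schedler \cite{Sc}
related it to torsion in $HH_{0}$ of preprojective algebras, and this is where
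the next example comes from.

\begin{example}\label{ex_D4}
Take the quiver with a central vertex $0$, outer vertices $1,2,3$, and opposite
arrows $a_{i},b_{i}$ between $0$ and $i$, oriented so that $u_{i}:=a_{i}b_{i}$ is
a loop at $0$. Let $\Pi$ be its path ring over $\Z$ modulo the paths of length
$\geq5$ and the relations
\[
b_{1}a_{1}=b_{2}a_{2}=b_{3}a_{3}=0,\qquad u_{1}+u_{2}+u_{3}=0.
\]
By (K1) each $1+u_{i}t$ is trivial in $K_{1}(\Pi[t]_{2})$. Multiplying the three
shows that
\[
z:=u_{1}u_{2}+u_{1}u_{3}+u_{2}u_{3}\in N_{2}(\Pi).
\]
Define an $\F_{2}$-valued additive map $\tau$ on the path ring. It sends a path
to $1$ if it is closed, has length four and visits two different outer vertices,
and to $0$ otherwise. It kills commutators. It also kills $(b_{i}a_{i})^{2}$ and
$(u_{1}+u_{2}+u_{3})u_{j}$, hence the whole ideal of relations. So $\tau$ is
defined on $HH_{0}(\Pi/2)$, and $\tau(z)=1$. Therefore
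$T(\Pi/2)\neq HH_{0}(\Pi/2)$.

Listing paths, one finds that the graded pieces of $\Pi$ are free abelian of
ranks $4,6,8,6,4$. The regular representation embeds $\Pi$ into $M_{28}(\Z)$ as
an additive direct summand. So $\A:=\Pi+2M_{28}(\Z)$ is an order in
$M_{28}(\Q)$, and the reduction map $\Pi\rightarrow\Pi/2$ extends to $\A$. Thus
$z\in N(\A)$, but $z\notin[\A,\A]$. It follows that
$|T(\A)_{\tors}|<|HH_{0}(\A)_{\tors}|$.
\end{example}

\section{Finite rings}

\subsection{Definitions}

In this section $R$ is a ring with $p^{\ell}$ elements, and $m\geq1$ satisfies
$p^{m}R=0$. Put
\[
k:=\overline{\F}_{p},\qquad W:=W(k),\qquad\Rb:=R\otimes W.
\]
The ring $\Rb$ has finite length over $W$, so it is semilocal. The Frobenius
$\sigma$ of $W$ acts on it with fixed ring $R$. We write $[\lambda]$ for
Teichm\"{u}ller representatives and
\[
K_{1}^{\mathrm{ur}}(R):=\operatorname{im}\bigl(K_{1}(R)\rightarrow
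K_{1}(\Rb)\bigr).
\]

We recall Greenberg's construction \cite{Gr}. Choose a decomposition
$(R,+)\cong\bigoplus_{i}\Z/p^{m_{i}}$ and let $\bR:=\prod_{i}\bW_{m_{i}}$ be the
corresponding product of Witt schemes over $\F_{p}$. This is an affine space of
dimension $\ell$, and $\bR(B)=R\otimes W(B)$ for every perfect $\F_{p}$-algebra
$B$. The multiplication of $R\otimes W(B)$ is given by polynomials: extend the
Witt coordinates by zeros to length $m$, multiply using integral structure
constants of $R$, and truncate. Thus $\bR$ is a ring variety with
$\bR(\F_{p})=R$ and $\bR(k)=\Rb$. In the same way, homomorphisms of finite rings
induce morphisms of ring varieties. The map $(\lambda,x)\mapsto[\lambda]x$ is a
morphism $\mathbb{A}^{1}\times\bR\rightarrow\bR$.

Let $\bM:=M_{3}(\bR)$. Its group of units $\bG$ is open in $\bM$, so $\bG$ is a
connected algebraic group of dimension $9\ell$. Let $\bE\subseteq\bG$ be
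generated by the six subgroups of elementary matrices, each a copy of $(\bR,+)$.
By \cite[Proposition 2.2]{Bo}, $\bE$ is closed, connected and defined over
$\F_{p}$, and multiplying elementary matrices in a suitable fixed pattern gives
a surjective morphism
\begin{equation}\label{eq_mu}
\mu:\bR\times\cdots\times\bR\longrightarrow\bE.
\end{equation}
We have $\bE(k)=E_{3}(\Rb)$. By (K3), $\bK:=\bG/\bE$ is an algebraic group over
$\F_{p}$ with $\bK(k)=K_{1}(\Rb)$.

\begin{lemma}\label{lem_Submodules}
A $W$-submodule $P\subseteq\Rb^{\,r}$ of length $l$ is a closed irreducible
subset of dimension $l$. If $\sigma(P)=P$, then $|P\cap R^{r}|=p^{l}$.
\end{lemma}

\begin{proof}
Write $P$ as a direct sum of cyclic modules of lengths $l_{j}$. This exhibits
$P$ as the image of an injective homomorphism of algebraic groups
$\prod_{j}\bW_{l_{j}}\rightarrow\bR^{r}$ over $k$. If $\sigma(P)=P$, then $P$ is
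a connected unipotent group defined over $\F_{p}$.
\end{proof}

\begin{lemma}\label{lem_Count}
We have $|K_{1}^{\mathrm{ur}}(R)|=p^{\dim\bK}/\zeta_{R}(1)$.
\end{lemma}

\begin{proof}
As $\bE$ is connected, Lang's theorem gives $K_{1}^{\mathrm{ur}}(R)=\bK(\F_{p})$.
Let $J$ be the radical of $R$, and let $\bK^{\prime}$ be the group attached to
$R/J$. The ring $R/J$ is a product of matrix rings over the finite fields
$\End(S)$. Hence $\bK^{\prime}$ is the product of the Weil restrictions of
$\mathbb{G}_{m}$ from these fields, and
\[
|\bK^{\prime}(\F_{p})|=\prod_{S}(|\End(S)|-1)=p^{\dim\bK^{\prime}}/\zeta_{R}(1).
\]
The map $\bK(k)\rightarrow\bK^{\prime}(k)$ is onto. By (K2) its kernel is the
image of $1+M_{3}(J\otimes W)$, which is connected and unipotent. Apply Lang's
theorem once more.
\end{proof}

\subsection{Computations}

It remains to find $\dim\bE$. We begin with two lemmas on formal arcs. The first
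turns an arc in the variety $\bR$ into a power series over the ring $\Rb$.

\begin{lemma}\label{lem_Rho}
There is a ring homomorphism $\rho:\bR(k[[s]])\rightarrow\Rb[[t]]$ with the
following property. If $x\in\bR(k[[s]])$ and
$\lambda=cs^{d}+\cdots\in k[[s]]$ with $c\neq0$, then
\[
\rho([\lambda]x)\equiv[c]\,x(0)\,t^{n}\pmod{t^{n+1}},\qquad n:=dp^{m-1}.
\]
\end{lemma}

\begin{proof}
(Step 1) Let $B$ be the perfection of $k[[s]]$ and $u:=s^{1/p^{m-1}}\in B$.
Sending $t$ to $[u]$ defines a homomorphism of $W$-algebras
\[
j:W_{m}(k)[[t]]\longrightarrow\varprojlim_{i}W_{m}(k[u]/(u^{i}))
=W_{m}(k[[u]])\subseteq W_{m}(B).
\]
On each graded piece of the $p$-adic filtration, $j$ is the inclusion
$k[[t]]\rightarrow B$, $t\mapsto u$. So $j$ is injective modulo every power of
$p$. Tensoring with $R$, we get an injective ring homomorphism
\[
j_{R}:\Rb[[t]]\longrightarrow R\otimes W(B)=\bR(B).
\]
Under $j$ and $j_{R}$, putting $t=0$ corresponds to the residue map
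$B\rightarrow k$.

(Step 2) The image of $j$ contains $W_{m}(k[[s]])$. Indeed, in $W_{m}(B)$ we have
\[
(x_{0},\ldots,x_{m-1})=\sum_{i=0}^{m-1}p^{i}[z_{i}]^{p^{m-1-i}},\qquad
z_{i}:=x_{i}^{1/p^{m-1}}\in k[[u]].
\]
The $i$-th summand only depends on $[z_{i}]$ modulo $p$, and modulo $p$ the
element $[z_{i}]$ lies in the image of $j$. It follows that the image of $j_{R}$
contains the subring $\bR(k[[s]])$. Let $\rho$ be the restriction of
$j_{R}^{-1}$ to it.

(Step 3) Write $\lambda=s^{d}\varepsilon$. By Step 2, $[\varepsilon]=j(\eta)$
for a power series $\eta$, and $\eta(0)=[c]$. Since $[s^{d}]=j(t^{n})$, we obtain
$\rho([\lambda]x)=t^{n}\eta\,\rho(x)$. The constant term of $\rho(x)$ is $x(0)$.
\end{proof}

\begin{lemma}\label{lem_Arcs}
Let $g\in\bE(k[[s]])$. There is a finite extension
$k[[s]]\subseteq k[[s^{\prime}]]$ such that $g$ is a product of elementary
matrices over the ring $\bR(k[[s^{\prime}]])$.
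\end{lemma}

\begin{proof}
By generic flatness, the morphism $\mu$ of Equation \ref{eq_mu} is flat on a
non-empty open set $\Omega$. Pick $y_{0}\in\Omega(k)$ and pull back
$\Omega\rightarrow\bE$ along the arc $g\cdot\mu(y_{0})\cdot$ translated so that
its closed point is $\mu(y_{0})$; that is, along
\[
h:=g(0)^{-1}\,g\,\mu(y_{0})\in\bE(k[[s]]).
\]
We get a flat $k[[s]]$-scheme of finite type whose special fibre contains
$y_{0}$. By \cite[17.16.2]{EGA}, and since $k[[s]]$ is henselian, it has a point
with values in the integral closure of $k[[s]]$ in some finite extension of
$k((s))$. This integral closure has the form $k[[s^{\prime}]]$. Thus $h=\mu(y)$
for a $k[[s^{\prime}]]$-point $y$. As $g(0)$ and $\mu(y_{0})$ lie in
$E_{3}(\Rb)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem_Descent}
The subgroup $N(\Rb)\subseteq\Rb$ is a $W$-submodule, and $N(\Rb)\cap R=N(R)$.
Consequently $|T(R)|=p^{\length T(\Rb)}$.
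\end{lemma}

\begin{proof}
Every element of $k$ is an $n$-th power. So $N_{n}(\Rb)$ is stable under all
Teichm\"{u}ller representatives by Lemma \ref{lem_Basic} (2). These generate
$W_{m}(k)$ additively, which gives the first claim.

Let $a\in N_{n}(\Rb)\cap R$. Since $K_{1}$ commutes with filtered colimits,
$a\in N_{n}(R\otimes W(\F_{q}))$ for some $q$, and we may assume
$(q-1)/n>\sqrt{q}$. The $n$-th powers in $\F_{q}$ span a subfield, and by this
inequality they span $\F_{q}$. Hence we find $c\in\F_{q}$ such that
$\Tr([c]^{n})\in\Z_{p}^{\times}$. We have $[c]^{n}a\in N_{n}(R\otimes W(\F_{q}))$.
Apply Lemma \ref{lem_Basic} (4) to the homomorphism
$R\otimes W(\F_{q})\rightarrow M_{d}(R)$ given by the regular representation of
$W(\F_{q})$ over $\Z_{p}$. We get $\Tr([c]^{n})a\in N_{n}(R)$, and so
$a\in N_{n}(R)$.

Finally, $N(\Rb)$ is $\sigma$-stable by functoriality. The last claim now follows
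from Lemma \ref{lem_Submodules}.
\end{proof}

\begin{proposition}\label{prop_Cone}
We have $\dim\bK=\length T(\Rb)$.
\end{proposition}

\begin{proof}
(Step 1) We work over $k$. Consider
\[
X^{\circ}:=\{(\lambda,x)\in\mathbb{G}_{m}\times\bM\mid1+[\lambda]x\in\bE\}
\]
and its closure $X$ in $\mathbb{A}^{1}\times\bM$. Since
$X^{\circ}\cong\mathbb{G}_{m}\times\bE$, the variety $X$ is irreducible of
dimension $\dim\bE+1$. Let
\[
C:=\{x\in\bM\mid(0,x)\in X\}.
\]
This is the zero locus of a non-zero function on $X$, and it contains $0$. By
Krull's principal ideal theorem, $\dim C=\dim\bE$. We claim that
\begin{equation}\label{eq_Cone}
C(k)=\{x\in M_{3}(\Rb)\mid\tr(x)\in N(\Rb)\}.
\end{equation}
By Lemmas \ref{lem_Submodules} and \ref{lem_Descent} the right side has dimension
$9\ell-\length T(\Rb)$. So Equation \ref{eq_Cone} implies the proposition.

(Step 2) Suppose $\tr(x)\in N_{n}(\Rb)$. The ring $\Rb[t]_{n}$ is semilocal, so
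$1+xt^{n}\in E_{3}(\Rb[t]_{n})$ by Lemma \ref{lem_Basic} (3) and (K3). By (K2) it
lifts to a matrix
\[
1+t^{n}(x+t\,y(t))\in E_{3}(\Rb[t]).
\]
Substituting the central element $[\lambda]$ for $t$, we see that the morphism
\[
\mathbb{A}^{1}\longrightarrow\mathbb{A}^{1}\times\bM,\qquad
\lambda\longmapsto\bigl(\lambda^{n},\,x+[\lambda]\,y([\lambda])\bigr)
\]
sends $\mathbb{G}_{m}$ into $X^{\circ}$. It sends $0$ to $(0,x)$, so $x\in C$.

(Step 3) Conversely, let $x\in C(k)$. Choose an irreducible curve in $X$ which
passes through $(0,x)$ and meets $X^{\circ}$. Normalizing and completing it, we
obtain an arc
\[
(\lambda,\xi):\Spec k[[s]]\longrightarrow X
\]
with closed point $(0,x)$ and generic point in $X^{\circ}$. Thus
$\lambda=cs^{d}+\cdots$ with $c\neq0$ and $d\geq1$. The arc
$g:=1+[\lambda]\xi$ satisfies $g(0)=1$, so it lies in $\bG$. Its generic point
lies in the closed subgroup $\bE$, so $g\in\bE(k[[s]])$. By Lemma
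\ref{lem_Arcs} we may assume, after replacing $k[[s]]$ by a finite extension,
that $g\in E_{3}(\bR(k[[s]]))$. Now Lemma \ref{lem_Rho} gives
\[
\rho(g)\in E_{3}(\Rb[[t]]),\qquad\rho(g)\equiv1+[c]\,x\,t^{n}\pmod{t^{n+1}}
\]
with $n\geq1$. By Lemma \ref{lem_Basic} (3), $[c]\tr(x)\in N_{n}(\Rb)$. Since
$N(\Rb)$ is a $W$-module, $\tr(x)\in N(\Rb)$.
\end{proof}

\begin{theorem}\label{thm_Finite}
For every finite ring $R$ of $p$-power order,
\[
|K_{1}^{\mathrm{ur}}(R)|=\frac{|T(R)|}{\zeta_{R}(1)}.
\]
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem_Count}, Proposition \ref{prop_Cone} and Lemma
\ref{lem_Descent}.
\end{proof}

\begin{corollary}
Let $J$ be a finite-dimensional nilpotent $\F_{p}$-algebra without unit, and let
$\bU$ be the algebraic group $1+J\otimes k$. Then
\[
\dim\,[\bU,\bU]=\dim_{\F_{p}}N(\F_{p}\oplus J).
\]
This number can be strictly bigger than the dimension of the Lie commutator
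$[J,J]$.
\end{corollary}

\begin{proof}
Put $R:=\F_{p}\oplus J$. The ring $\Rb$ is local with infinite residue field, so
$K_{1}(\Rb)=(\Rb^{\times})^{\mathrm{ab}}$ by \cite[Corollary 2.2.6]{Ro}. Hence
$\mathbb{G}_{m}\times\bU/[\bU,\bU]\rightarrow\bK$ is bijective, while
$\dim\bK=\dim_{\F_{p}}T(R)$ by Proposition \ref{prop_Cone} and Lemma
\ref{lem_Descent}. For the last claim, let $J$ be the part of positive degree of
the ring $\Pi/2$ in Example \ref{ex_D4}. The proof that $z\in N_{2}$ only uses the
elements $a_{i},b_{i}\in J$, and $\tau(z)=1$ shows $z\notin[J,J]$.
\end{proof}

For the augmentation ideal of a $p$-group the two dimensions agree \cite{GJJ}.
We recover this from Corollary \ref{cor_TofOrder} and Proposition
\ref{prop_ModM} with $e=1$.

\section{Reduced norms of units}

Let $\A\subset A$ be an order. As before, $F$ is the centre of $A$, a product of
number fields, and $\cO$ is its maximal order. Put $\ft:=\trd(\A)$, a subgroup of
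finite index in $\cO$. A subscript $p$ denotes the tensor product with $\Z_{p}$,
or the Euler factor at $p$ of a zeta function. Let $F^{+}\subseteq F^{\times}$
consist of the elements which are positive at each real place where $A$ does not
split. The groups $SK_{1}(\A)$ and $SK_{1}(\A_{p})$ are the kernels of $\Nrd$ on
$K_{1}$. We need the following classical results, see \cite[Chapters 2 and 3]{Ol}
and \cite[\S 40, \S 45, \S 49]{CR}.

\begin{enumerate}
\item[(O1)] The reduced norm gives isomorphisms $K_{1}(A)\cong F^{+}$ and
$K_{1}(A_{p})\cong F_{p}^{\times}$.
\item[(O2)] The groups $SK_{1}(\A)$ and $SK_{1}(\A_{p})$ are finite, almost all
of the latter are trivial, and the map
$SK_{1}(\A)\rightarrow\bigoplus_{p}SK_{1}(\A_{p})$ is onto.
\item[(O3)] We have $K_{0}(\A,\Q)\cong\bigoplus_{p}K_{0}(\A_{p},\Q_{p})$, and
there is an exact sequence
\[
K_{1}(\A)\xrightarrow{\ \Nrd\ }F^{+}\longrightarrow
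\bigoplus_{p}F_{p}^{\times}/\Nrd(\A_{p}^{\times})\longrightarrow\Cl(\A)
\longrightarrow0.
\]
\end{enumerate}

Fix a prime $p$ and write $Q_{m}:=K_{1}^{\mathrm{ur}}(\A/p^{m})$. By (K3) the map
$K_{1}(\A_{p})\rightarrow Q_{m}$ is onto.

\begin{lemma}\label{lem_Exp}
For $m\geq2$, the reduced norm maps the kernel of
$K_{1}(\A_{p})\rightarrow Q_{m}$ onto the subgroup $\exp(p^{m}\ft_{p})$ of
$\cO_{p}^{\times}$.
\end{lemma}

\begin{proof}
As $m\geq2$, the exponential series is a bijection from $p^{m}M_{d}(\A\otimes W)$
to $1+p^{m}M_{d}(\A\otimes W)$. It satisfies $\Nrd\circ\exp=\exp\circ\trd$. The
elements $\exp(p^{m}x)$ with $x\in\A_{p}$ lie in the kernel, and this gives one
inclusion.

Conversely, suppose the class of $u\in\A_{p}^{\times}$ lies in the kernel. By
(K2), over $\A\otimes W$ it is a product of elementary matrices and of one matrix
$\exp(p^{m}x)$. Hence $\Nrd(u)=\exp(p^{m}y)$ with $y\in\ft\otimes W$. Taking
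logarithms shows that $y\in F_{p}$. Since $(\ft\otimes W)\cap F_{p}=\ft_{p}$, we
are done.
\end{proof}

The groups $\exp(p^{m}\ft_{p})$ have trivial intersection. Thus
$\Sha(\A)\subseteq SK_{1}(\A)$, and in particular $\Sha(\A)$ is finite. Let
$s_{p}$ be the order of the image of $SK_{1}(\A_{p})$ in $\varprojlim_{m}Q_{m}$.
From (O2) we get
\begin{equation}\label{eq_sp}
[SK_{1}(\A):\Sha(\A)]=\prod_{p}s_{p}.
\end{equation}

\begin{proposition}\label{prop_LocalIndex}
For every prime $p$,
\[
[\cO_{p}^{\times}:\Nrd(\A_{p}^{\times})]=[\cO_{p}:\ft_{p}]\cdot
\frac{\zeta_{\A,p}(1)}{\zeta_{F,p}(1)}\cdot
\frac{s_{p}}{|T(\A)_{\tors}\otimes\Z_{p}|}.
\]
\end{proposition}

\begin{proof}
Let $f:=\dim_{\Q}F$, let $m$ be large, and put $U:=\exp(p^{m}\ft_{p})$. The
exponential identifies $p^{m}\cO_{p}$ with the group $1+p^{m}\cO_{p}$, so
\[
[\cO_{p}^{\times}:U]=|(\cO/p^{m})^{\times}|\cdot[\cO_{p}:\ft_{p}]
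=\frac{p^{mf}\,[\cO_{p}:\ft_{p}]}{\zeta_{F,p}(1)}.
\]
Lemma \ref{lem_Exp} gives an exact sequence
\[
SK_{1}(\A_{p})\longrightarrow Q_{m}\longrightarrow\Nrd(\A_{p}^{\times})/U
\longrightarrow1.
\]
Since $SK_{1}(\A_{p})$ is finite and $m$ is large, the image of the first map has
order $s_{p}$. The group $T(\A)$ has rank $f$ by Corollary \ref{cor_TofOrder}.
Hence Theorem \ref{thm_Finite} and Proposition \ref{prop_ModM} yield
\[
s_{p}\cdot[\Nrd(\A_{p}^{\times}):U]=|Q_{m}|
=\frac{|T(\A)/p^{m}|}{\zeta_{\A,p}(1)}
=\frac{p^{mf}\,|T(\A)_{\tors}\otimes\Z_{p}|}{\zeta_{\A,p}(1)}.
\]
Divide the first index by the second.
\end{proof}

\section{Main theorems}

We now put the primes together. Throughout, $A$ is a finite-dimensional
semisimple $\Q$-algebra and $\A\subset A$ is any order.

\begin{theorem}\label{thm_Torsion}
The torsion subgroup of $K_{0}(\A,\Q)$ has order
\[
[\cO:\trd(\A)]\cdot\frac{\zeta_{\A}}{\zeta_{F}}(1)\cdot
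\frac{[SK_{1}(\A):\Sha(\A)]}{|T(\A)_{\tors}|}.
\]
\end{theorem}

\begin{proof}
In the exact sequence
\[
K_{1}(\A_{p})\longrightarrow K_{1}(A_{p})\longrightarrow K_{0}(\A_{p},\Q_{p})
\longrightarrow K_{0}(\A_{p})
\]
the last group is free abelian. By (O1) and (O3), the torsion subgroup of
$K_{0}(\A,\Q)$ is therefore
\begin{equation}\label{eq_D}
D:=\bigoplus_{p}\cO_{p}^{\times}/\Nrd(\A_{p}^{\times}).
\end{equation}
Multiply the formulas of Proposition \ref{prop_LocalIndex} and use Equation
\ref{eq_sp}.
\end{proof}

Put $\Gamma:=\Nrd K_{1}(\A)$. It has finite index in $\cO^{\times}$ by (O3) and
the finiteness of $D$. The regulator $\Reg(\A)$ is the covolume of its image
under $x\mapsto(\log|x|_{v})_{v}$. Here the absolute values are the normalized
ones, and $v$ runs through the infinite places of $F$, omitting one in each
simple factor.

\begin{theorem}\label{thm_CNF}
With the notation of Theorem \ref{annA},
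\[
\zeta_{\A}^{\ast}(1)=2^{r_{1}}(2\pi)^{r_{2}}\cdot
\frac{|\Cl(\A)|\cdot|\Sha(\A)|\cdot\Reg(\A)}{|K_{1}(\A)_{\tors}|}\cdot
\frac{|T(\A)_{\tors}|}{\sqrt{|d(\A)|}}.
\]
\end{theorem}

\begin{proof}
(Step 1) Write $h_{F},R_{F},w_{F},d_{F}$ for the products of the usual invariants
of the factors of $F$. Let $r_{0}$ be the number of real places at which $A$ does
not split. Put $\cO^{+}:=\cO^{\times}\cap F^{+}$, and let $\Cl^{+}$ be the group
of fractional ideals of $\cO$ modulo $F^{+}$. By weak approximation,
$|\Cl^{+}|=2^{r_{0}}h_{F}/[\cO^{\times}:\cO^{+}]$. The direct sum in the exact
sequence of (O3) is an extension of the group of fractional ideals by the group
$D$ of Equation \ref{eq_D}. So we obtain an exact sequence
\[
1\longrightarrow\Gamma\longrightarrow\cO^{+}\longrightarrow D\longrightarrow
\Cl(\A)\longrightarrow\Cl^{+}\longrightarrow1.
\]
Moreover, $\Reg(\A)/|\Gamma_{\tors}|=[\cO^{\times}:\Gamma]\,R_{F}/w_{F}$. Together
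these give
\[
\frac{|\Cl(\A)|\Reg(\A)}{|\Gamma_{\tors}|}
=2^{r_{0}}\,|D|\,\frac{h_{F}R_{F}}{w_{F}}.
\]

(Step 2) The classical class number formula reads
\[
\zeta_{F}^{\ast}(1)=\frac{2^{r_{0}+r_{1}}(2\pi)^{r_{2}}h_{F}R_{F}}
{w_{F}\sqrt{|d_{F}|}},
\]
and $d(\A)=[\cO:\ft]^{2}d_{F}$. Using Step 1 and then Theorem \ref{thm_Torsion},
we find
\begin{equation}\label{eq_V}
\frac{2^{r_{1}}(2\pi)^{r_{2}}|\Cl(\A)|\Reg(\A)}{|\Gamma_{\tors}|\sqrt{|d(\A)|}}
=\zeta_{F}^{\ast}(1)\frac{|D|}{[\cO:\ft]}
=\zeta_{\A}^{\ast}(1)\frac{[SK_{1}(\A):\Sha(\A)]}{|T(\A)_{\tors}|}.
\end{equation}
Finally, $|K_{1}(\A)_{\tors}|=|SK_{1}(\A)|\cdot|\Gamma_{\tors}|$ because
$SK_{1}(\A)$ is finite.
\end{proof}

Next, we express this as a volume. The group $\Cl(\A,\R)$ of \cite{BF} sits in an
exact sequence
\[
K_{1}(\A)\longrightarrow K_{1}(A_{\R})\longrightarrow\Cl(\A,\R)\longrightarrow
\Cl(\A)\longrightarrow0.
\]
The reduced norm identifies $K_{1}(A_{\R})$ with the subgroup
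$F_{\R}^{+}\subseteq F_{\R}^{\times}$ cut out by the same sign conditions as
$F^{+}$. We topologize $\Cl(\A,\R)$ so that $F_{\R}^{+}/\Gamma$ is an open
subgroup. Its Lie algebra is $T(\A)\otimes\R=F_{\R}$. We use the Haar measure
$dx/|N_{F/\Q}(x)|$, where $dx$ gives the image $\ft$ of $T(\A)$ covolume one. If
$F=F_{1}\times\cdots\times F_{r}$, the maps $\log|N_{F_{i}/\Q}|$ extend uniquely
to a homomorphism $\Cl(\A,\R)\rightarrow\R^{r}$. Let $\Cl(\A,\R)^{1}$ be its
kernel, with the Haar measure for which the quotient measure on $\R^{r}$ is
Lebesgue measure.

\begin{theorem}\label{thm_Volume}
We have
\[
\vol\Cl(\A,\R)^{1}=\zeta_{\A}^{\ast}(1)\cdot
\frac{[SK_{1}(\A):\Sha(\A)]}{|T(\A)_{\tors}|}.
\]
\end{theorem}

\begin{proof}
The measure $dx$ is $|d(\A)|^{-1/2}$ times the product of Lebesgue measure at the
real places and twice Lebesgue measure at the complex places. For this product
measure, polar coordinates split $F_{\R}^{+}$ into the space of logarithms with
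Lebesgue measure and a compact group of volume $2^{r_{1}}(2\pi)^{r_{2}}$. Hence
the volume in question is the left side of Equation \ref{eq_V}.
\end{proof}

For group rings the last factor is $1$.

\begin{corollary}
Let $G$ be a finite group. Then
$\vol\Cl(\Z[G],\R)^{1}=\zeta_{\Z[G]}^{\ast}(1)$, and
\[
\zeta_{\Z[G]}^{\ast}(1)=
\frac{2^{r_{1}}(2\pi)^{r_{2}}\,|\Cl(\Z[G])|\,\Reg(\Z[G])}
{2\,|G^{\mathrm{ab}}|\,\prod_{[g]}|C_{G}(g)|^{1/2}}.
\]
The product runs over the conjugacy classes. Among the irreducible complex
characters of $G$, $r_{1}$ counts the orthogonal ones and $2r_{2}$ the non-real
ones.
\end{corollary}

\begin{proof}
The group $HH_{0}(\Z[G])$ is free on the conjugacy classes, so $T(\Z[G])$ is
torsion-free by Corollary \ref{cor_TofOrder}. The discriminant $d(\Z[G])$ is the
square of the determinant of the character table. By orthogonality its absolute
value is $\prod_{[g]}|C_{G}(g)|$. Izychev and Venjakob \cite{IV} show that
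$SK_{1}(W(\overline{\F}_{p})[G])$ is trivial for every $p$, so
$\Sha(\Z[G])=SK_{1}(\Z[G])$. Finally, by a theorem of Wall \cite{Wa}, the torsion
subgroup of $K_{1}(\Z[G])$ is
$\{\pm1\}\times G^{\mathrm{ab}}\times SK_{1}(\Z[G])$.
\end{proof}

\begin{example}
For both non-abelian groups of order $8$ we have
$\zeta_{\Z[G]}(s)=\zeta(s)^{5}(1-2^{-s})^{4}$, and the formula reads
$1/16=2^{r_{1}}|\Cl(\Z[G])|/512$. The dihedral group has $r_{1}=5$ and the
quaternion group has $r_{1}=4$. We recover the known class numbers $1$ and $2$.
\end{example}

\begin{example}
Let $p$ be an odd prime and $\A:=\Z+pM_{2}(\Z)$. Then $\zeta_{\A}=\zeta$ and
$\trd(\A)=\Z$. The reduced trace has kernel $p\,\mathfrak{sl}_{2}(\Z)$, and
$[\A,\A]=p^{2}\mathfrak{sl}_{2}(\Z)$. The ring $\A/p^{2}M_{2}(\Z)$ is
commutative, so $N(\A)=[\A,\A]$ and $|T(\A)_{\tors}|=p^{3}$. The group
$\Nrd(\A_{p}^{\times})$ consists of the squares in $\Z_{p}^{\times}$, so $|D|=2$.
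Theorem \ref{thm_Torsion} gives $[SK_{1}(\A):\Sha(\A)]=2p^{3}$. Thus both
correction terms in Theorem \ref{thm_Volume} occur, and they do not cancel.
\end{example}

\end{document}
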